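\documentclass{llncs}

\usepackage{amsmath,amssymb}

\newcommand{\mil}{\ensuremath{\mathsf{MIL}}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\St}{\mathsf{S}}
\newcommand{\sys}{\mathcal{S}}
\newcommand{\net}{\mathcal{N}}
\newcommand{\pre}[1]{{}^{\bullet}{#1}}
\newcommand{\post}[1]{{#1}^{\bullet}}
\newcommand{\Trap}{\mathit{Trap}}
\newcommand{\Init}{\mathit{Init}}
\newcommand{\Inv}{\mathit{Inv}}
\newcommand{\In}{\mathit{In}}
\newcommand{\Out}{\mathit{Out}}
\newcommand{\keep}{\mathit{keep}}
\newcommand{\free}{\mathit{free}}
\newcommand{\held}{\mathit{held}}
\newcommand{\wait}{\mathit{wait}}
\newcommand{\busy}{\mathit{busy}}

\begin{document}

\title{Computing Parametric Trap Invariants by Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Bozga, Iosif and Sifakis proved that the trap invariant of a parametric
component-based system is defined by a computable positive sentence of
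monadic first order logic, the same for all numbers of components.
We give a short proof of this theorem. The largest trap inside a set of
places is found by repeated pruning. One round of pruning is a positive
substitution, and symmetry bounds the number of rounds independently of
the number of components. The sentence is obtained by iterating this
substitution. The proof needs no quantifier elimination, no normal form
theorem for monadic logic and no flow theorem.
\end{abstract}

A parametric system consists of arbitrarily many copies of a few finite
automata. To show that such a system never deadlocks, one looks for an
invariant that can be written down once for all system sizes. Traps are
a natural source of invariants. A trap is a set of local states that
cannot become empty once it is occupied, and the \emph{trap invariant}
says that every initially occupied trap is still occupied. For systems
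of fixed size, traps underlie the \textsc{D-Finder} tool~\cite{DFinder}.

Bozga, Iosif and Sifakis~\cite{BIS} extended this technique to systems
$\sys$ whose interactions are given by a sentence $\Gamma$ of
\emph{monadic interaction logic} (\mil). They describe the initially
marked traps by a sentence $\Theta(\Gamma)\wedge\Init(\sys)$, replace it
by a \emph{positivation} $(\cdot)^\oplus$, meaning a positive sentence
with the same minimal models, and take the dual $(\cdot)^\sim$. Their
main result \cite[Theorem~2]{BIS} is that the outcome defines the trap
invariant at every size $\M$:
\[
\Trap(\net_\sys)\;\equiv\;
\mathrm{B}_\M\Big(\big((\Theta(\Gamma)\wedge\Init(\sys))^\oplus\big)^\sim\Big).
\]
The difficulty is to construct the positivation. In~\cite{BIS},
quantifiers are eliminated in favour of cardinality constraints, which
are then split into complete minterms. Their upward closure is encoded
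by a vector addition system and then by an integer linear system, whose
auxiliary unknowns are removed by Hoffman's circulation theorem.

Later work \cite{BIS19,BEISW} covers more architectures by moving to
monadic second order logic, where one can simply quantify over traps.
This does not yield a positive \mil\ sentence. To recover one, it
remains to eliminate the set quantifiers, as in Behmann~\cite{Behmann},
and to restore positivity. The shortest route to a positivation that we
can extract from the literature uses the normal form for monadic logic
with equality found in Walukiewicz~\cite{Wal} and in Carreiro, Facchini,
Venema and Zanasi~\cite{CFVZ}. One classifies structures by an
Ehrenfeucht--Fra\"iss\'e game, describes each class by a sentence,
decides which classes consist of models, and shows that erasing the
negative literals from their descriptions gives the upward closure.
This must also be adapted to several component types. Each of these
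routes rests on an analysis of what an arbitrary monadic sentence can
express.

We show that the theorem needs no such analysis. It applies positivation
to a single sentence, whose models are the marked traps, and a set of
places includes a marked trap exactly when its \emph{largest} trap is
marked. The largest trap is computed by a pruning procedure that cannot
tell symmetric places apart. Since the places fall into a bounded number
$K$ of symmetry classes, pruning stops after $K$ rounds. If $\sigma$ is
the substitution that expresses one round, we can therefore take
\[
(\Theta(\Gamma)\wedge\Init(\sys))^\oplus \;:=\; \sigma^K(\Init(\sys)).
\]
This sentence is visibly positive and computable. We prove the
equivalence above for it and for every other positivation of the same
sentence. Positivation of arbitrary sentences, the auxiliary
construction of~\cite{BIS}, is neither used nor reproved.

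Both ingredients are classical. Pruning is the standard algorithm for
maximal traps; see \cite{MB} for its Horn formulation and
\cite[Algorithm~3]{JBDO} for a recent account. It is folklore in finite
model theory that the stages of an inductive definition are invariant
under automorphisms, and that a bounded induction unrolls into a first
order formula (for the latter, see e.g.~\cite{GIS}). Symmetry of traps
is also used by Esparza, Raskin and Welzel~\cite{ERW}, to generalize one
trap to a parametric family. Our contribution is to observe that these
ingredients replace the whole positivation machinery.

We recall pruning in \S\ref{sec:bounded}, state the theorem in
\S\ref{sec:parametric} and construct the positivation in
\S\ref{sec:positive}. The deadlock criterion follows in
\S\ref{sec:deadlock}. No proof below relies on a cited result.

\section{Traps of Bounded Systems}
\label{sec:bounded}

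A system of fixed size is modelled by a finite marked Petri net $\net$,
in which each transition $t$ has a set $\pre{t}$ of input places and a
set $\post{t}$ of output places. When evaluating a formula, we identify
a marking with the set of places that it marks.

A set $X$ of places is a \emph{trap} if $\pre{t}\cap X\neq\emptyset$
implies $\post{t}\cap X\neq\emptyset$, for every transition $t$. A trap
is \emph{marked} if it contains an initially marked place. With places
as propositional variables, the \emph{trap invariant} is
\[
\Trap(\net):=\bigwedge_{X\text{ a marked trap}}\ \bigvee_{z\in X} z .
\]
It holds initially. It is preserved by firing, since a transition that
takes a token from a trap also puts one into it.

One round of \emph{pruning} maps a set $W$ of places to its subset
\begin{equation}\label{eq:F}
F(W):=\{z\in W \mid \post{t}\cap W\neq\emptyset
\text{ for every transition $t$ with } z\in\pre{t}\}.
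\end{equation}

\begin{lemma}\label{lem:prune}
If $F^{r+1}(W)=F^r(W)$, then $F^r(W)$ is the largest trap included in $W$.
\end{lemma}
\begin{proof}
The traps are exactly the fixed points of $F$, so $F^r(W)\subseteq W$ is
a trap. As $F$ is monotone, every trap $X\subseteq W$ satisfies
$X=F^r(X)\subseteq F^r(W)$. \qed
\end{proof}

\section{Parametric Systems}
\label{sec:parametric}

We follow the model of~\cite{BIS}. A \emph{parametric system}
$\sys=\langle\mathcal{C}^1,\ldots,\mathcal{C}^n,\M,\Gamma\rangle$ has $n$
component types, a number $\M(k)\in\mathbb{N}$ of instances of each type
$k$, and an interaction formula $\Gamma$. The type $\mathcal{C}^k$ is a
finite automaton with state set $\St^k$ and initial state $s_0^k$, whose
transitions are labelled by \emph{ports}. Different types share no
states or ports, and we put $\St:=\bigcup_k\St^k$. A port $p$ labels at
most one transition, with source $\pre{p}$ and target $\post{p}$. If it
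labels none, it contributes no edges to the net below, and the atoms
$\pre{p}(y)$ and $\post{p}(y)$ are read as $\bot$.

\subsection{Monadic Interaction Logic}

Each variable of \mil\ has a type $k$ and takes its values in the
\emph{range} $[1,\M(k)]$. Formulae are built by boolean connectives and
quantifiers from $\top$, $\bot$, equalities $x=y$ and predicate atoms
$q(x)$, where $q$ is a state or port of the type of $x$. An equality may
compare variables of different types.

Given $\M$, a structure is a set $W$ of pairs $(q,u)$, with $u$ in the
range of the type of $q$, and $q(u)$ is true iff $(q,u)\in W$.
Structures with the same $\M$ are ordered by inclusion. Each of our
formulae mentions only states or only ports, and we omit the pairs of
the other kind. The \emph{unfolding} $\mathrm{B}_\M(\chi)$ of a sentence
$\chi$ is the boolean formula over the pairs $(q,u)$ obtained by
expanding the quantifiers over their ranges and evaluating the
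equalities. Its satisfying valuations are just the models of $\chi$
for~$\M$.

A formula $\chi$ is \emph{positive} if its negation normal form has no
negated predicate atom. Every superset of a model of $\chi$ is then a
model. The \emph{dual} $\chi^\sim$ is obtained from the negation normal
form by exchanging $\wedge$ with $\vee$, $\forall$ with $\exists$,
$\top$ with $\bot$, and $=$ with $\neq$. Writing $\overline{W}$ for the
complement of $W$, De Morgan's laws give
\begin{equation}\label{eq:dual}
W\models\chi^\sim \iff \overline{W}\not\models\chi .
\end{equation}
A \emph{positivation} of a sentence $\chi$ is a positive sentence
$\chi^\oplus$ that has the same minimal models as $\chi$, for every
$\M$. These are the two requirements imposed on $(\cdot)^\oplus$
in~\cite{BIS}.

\subsection{Execution Semantics}

The interaction formula $\Gamma$ is a finite disjunction of sentences,
called \emph{clauses}:
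\begin{equation}\label{eq:clause}
\gamma\;=\;\exists\bar{x}\,.\ \varphi(\bar{x})\wedge
\bigwedge_{j=1}^{m}\forall y_j\,.\,
\big(\psi_j(\bar{x},y_j)\rightarrow p_j(y_j)\big).
\end{equation}
Here the $p_j$ are ports, and the \emph{guards} $\varphi$ and $\psi_j$
are formulae without predicate symbols. Their dependence on $\gamma$ is
left implicit. This form covers the clauses of~\cite{BIS}, where guards
are conjunctions of equalities and disequalities, because a rendez-vous
atom $p(x)$ can be written as $\forall y\,.\,(y=x\rightarrow p(y))$.

Every tuple $\bar{a}$ satisfying $\varphi$ gives an \emph{interaction}
\[
A_\gamma(\bar{a}):=\{(p_j,u)\mid j\in[1,m],\ \psi_j(\bar{a},u)\text{ holds}\},
\]
and the models of $\Gamma$ are the supersets of interactions. The net
$\net_\sys$ has the places $(s,u)$ with $s\in\St^k$ and $u\in[1,\M(k)]$,
of which the $(s_0^k,u)$ are initially marked. It has one transition for
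each minimal model $A$ of $\Gamma$, with inputs $(\pre{p},u)$ and
outputs $(\post{p},u)$ for $(p,u)\in A$.

Non-minimal interactions give no transition, so we discard them once and
for all. This can be done in the guards. For clauses $\gamma'$ and
$\gamma$, the inclusion $A_{\gamma'}(\bar{x}')\subseteq A_\gamma(\bar{x})$
is expressed by the predicate-free formula
\[
\bigwedge_{h}\forall y\,.\,\Big(\psi'_h(\bar{x}',y)\rightarrow
\bigvee_{j\,:\,p_j=p'_h}\psi_j(\bar{x},y)\Big).
\]
We can therefore add to each $\varphi(\bar{x})$ the conjunct
$\bigwedge_{\gamma'}\neg\exists\bar{x}'.\,\big(\varphi'(\bar{x}')\wedge
A_{\gamma'}(\bar{x}')\subsetneq A_\gamma(\bar{x})\big)$.
This changes neither the models of $\Gamma$ nor the net. From now on,
the transitions of $\net_\sys$ are exactly the interactions.

\subsection{Parametric Trap Invariants}

For a clause $\gamma$ as in (\ref{eq:clause}), let
\begin{align*}
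\In_\gamma(\bar{x})&:=\bigvee_{j=1}^m\exists y_j\,.\,
\big(\psi_j(\bar{x},y_j)\wedge\pre{p_j}(y_j)\big),\\
\Out_\gamma(\bar{x})&:=\bigvee_{j=1}^m\exists y_j\,.\,
\big(\psi_j(\bar{x},y_j)\wedge\post{p_j}(y_j)\big).
\end{align*}
The trap constraint and the initial condition of~\cite{BIS} are
\[
\Theta(\Gamma):=\bigwedge_\gamma\forall\bar{x}\,.\,
\big(\varphi(\bar{x})\wedge\In_\gamma(\bar{x})\rightarrow\Out_\gamma(\bar{x})\big),
\qquad
\Init(\sys):=\bigvee_{k=1}^n\exists x_k\,.\,s_0^k(x_k).
\]
A set $W$ of places satisfies $\In_\gamma(\bar{a})$ iff it contains an
input of the transition $A_\gamma(\bar{a})$, and it satisfies
$\Out_\gamma(\bar{a})$ iff it contains an output. Hence \emph{the models
of $\Theta(\Gamma)\wedge\Init(\sys)$ are the marked traps of
$\net_\sys$.}

\begin{remark}
The identification of interactions with transitions is tacit
in~\cite{BIS}, and the statement below depends on it. For example, take
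$\Gamma=a\vee(a\wedge b)$ on two single instances, where $a$ is a
self-loop and $b$ leaves an initial state $w$. Then $\{w\}$ is a marked
trap, but the constraint for the redundant clause would exclude it.
Whenever the constraint built from the original guards does describe the
traps, it is equivalent to ours, so our preprocessing has no effect on
the statement. One may also skip the preprocessing and give every
interaction a transition; all proofs below remain the same.
\end{remark}

\begin{theorem}\label{thm:main}
For any component types $\mathcal{C}^1,\ldots,\mathcal{C}^n$ and any
interaction formula $\Gamma$:
\begin{enumerate}
\item the sentence $\Theta(\Gamma)\wedge\Init(\sys)$ has a positivation,
computable from the component types and $\Gamma$ alone;
\item for every positivation of this sentence and every $\M$,
\[
\Trap(\net_\sys)\;\equiv\;
\mathrm{B}_\M\Big(\big((\Theta(\Gamma)\wedge\Init(\sys))^\oplus\big)^\sim\Big).
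\]
\end{enumerate}
\end{theorem}
\begin{proof}
Point (1) is Proposition~\ref{prop:pos}, proved in the next section.
For (2), let $\Phi$ be a positivation and fix $\M$. The models of $\Phi$
form a finite upward closed family, whose minimal members are the
minimal marked traps. So $W\models\Phi$ iff $W$ includes a marked trap.
By (\ref{eq:dual}), $W\models\Phi^\sim$ iff $\overline{W}$ includes no
marked trap, that is, iff $W$ meets every marked trap. \qed
\end{proof}

\section{Building the Positive Formula}
\label{sec:positive}

We first write the pruning operator (\ref{eq:F}) of $\net_\sys$ in \mil.
For each state $s$, let
\[
\keep_s(y):=s(y)\wedge\bigwedge_\gamma\ \bigwedge_{j\,:\,\pre{p_j}=s}
\forall\bar{x}\,.\,\big(\varphi(\bar{x})\wedge\psi_j(\bar{x},y)
\rightarrow\Out_\gamma(\bar{x})\big).
\]
This formula is positive, because the guards contain no predicate
symbols. For a formula $\chi$ over states, let $\sigma(\chi)$ be the
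result of simultaneously replacing every atom $s(y)$ by $\keep_s(y)$,
renaming bound variables to avoid capture. The substitution $\sigma$
preserves positivity and does not depend on $\M$.

\begin{lemma}\label{lem:subst}
For all $\M$, $W$, $r\geq0$ and all values of the free variables of
$\chi$, we have $W\models\sigma^r(\chi)$ iff $F^r(W)\models\chi$.
\end{lemma}
\begin{proof}
The place $(s,u)$ is an input of the transition $A_\gamma(\bar{a})$ iff
$\psi_j(\bar{a},u)$ holds for some $j$ with $\pre{p_j}=s$. Thus
$W\models\keep_s(u)$ says that $(s,u)\in W$ and that every transition
with input $(s,u)$ has an output in $W$. In other words, it says that
$(s,u)\in F(W)$. This gives the case $r=1$, and the general case follows
by iteration. \qed
\end{proof}

The next lemma is the heart of the proof. Put
$K:=n\cdot|\St|\cdot2^{|\St|}$.

\begin{lemma}\label{lem:sym}
For every $\M$ and every set $W$ of places, $F^{K+1}(W)=F^K(W)$.
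\end{lemma}
\begin{proof}
Call two indices $u,v\in[1,\max_k\M(k)]$ \emph{twins} if they lie in the
same ranges and $(s,u)\in W\Leftrightarrow(s,v)\in W$ for all $s\in\St$.
The $n$ ranges are nested, so there are at most $n\cdot2^{|\St|}$
classes of twins. The places are therefore partitioned into at most $K$
\emph{blocks} $\{s\}\times C$, where $s$ is a state and $C$ is a class
of twins.

Swapping two twins preserves the ranges, equality and $W$, so it is an
automorphism of the structure $W$. Twins thus satisfy the same formulae
in $W$, in particular the same formulae $\sigma^r(s(y))$. By
Lemma~\ref{lem:subst}, each set in the chain
\[
W\supseteq F(W)\supseteq F^2(W)\supseteq\cdots
\]
is a union of blocks. Every strict inclusion loses a block, so at most
$K$ inclusions are strict. After its first equality, the chain is
constant. \qed
\end{proof}

\begin{proposition}\label{prop:pos}
The sentence $\sigma^K(\Init(\sys))$ is a positivation of
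$\Theta(\Gamma)\wedge\Init(\sys)$.
\end{proposition}
\begin{proof}
It is positive because $\Init(\sys)$ is. By Lemma~\ref{lem:subst}, it
holds in $W$ iff $F^K(W)$ contains an initially marked place. By
Lemmas~\ref{lem:prune} and~\ref{lem:sym}, $F^K(W)$ is the largest trap
included in $W$. So the sentence holds in $W$ iff $W$ includes a marked
trap. Its minimal models are therefore the minimal marked traps, which
are the minimal models of $\Theta(\Gamma)\wedge\Init(\sys)$. \qed
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Proving Deadlock Freedom}
\label{sec:deadlock}

Let $\tau$ be the substitution that replaces each atom $s(y)$ by
$\keep_s(y)^\sim$. Since $(\sigma(\chi))^\sim\equiv\tau(\chi^\sim)$ for
positive $\chi$, the trap invariant is defined, for every $\M$, by
\[
\Inv:=\tau^K\Big(\bigwedge_{k=1}^n\forall x_k\,.\,s_0^k(x_k)\Big).
\]
This sentence has a direct reading. Start with the marked places and, in
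each round, add the inputs of all transitions whose outputs are already
present. Then $\Inv$ says that all initially marked places are present
after $K$ rounds.

\begin{example}
Take the mutual exclusion system of~\cite{BIS}, with one semaphore and
at least one task. For each task $i$, one transition leads from
$\{\free,\wait(i)\}$ to $\{\held,\busy(i)\}$ and another leads back. The
initial states are $\free$ and $\wait$. Up to equivalence, $\tau$ is
\begin{align*}
\free&\mapsto\free\vee(\held\wedge\exists i\,.\,\busy(i)), &
\wait(y)&\mapsto\wait(y)\vee(\held\wedge\busy(y)),\\
\held&\mapsto\held\vee(\free\wedge\exists i\,.\,\wait(i)), &
\busy(y)&\mapsto\busy(y)\vee(\free\wedge\wait(y)).
\end{align*}
Two applications of $\tau$ to $\free\wedge\forall i\,.\,\wait(i)$ give,
after simplification,
\begin{align*}
&(\free\vee\held)\wedge\big(\forall i\,.\,\wait(i)\vee\busy(i)\big)\\
&\quad\wedge\big(\free\vee\exists i\,.\,\busy(i)\big)
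\wedge\big(\held\vee\exists i\,.\,\wait(i)\big).
\end{align*}
This is already the invariant obtained in~\cite{BIS}.
\end{example}

The deadlock criterion of~\cite{BIS} now follows. It uses the sentence
\[
\Delta(\Gamma):=\bigwedge_\gamma\forall\bar{x}\,.\,\Big(\varphi(\bar{x})
\rightarrow\bigvee_{j=1}^m\exists y_j\,.\,
\big(\psi_j(\bar{x},y_j)\wedge\neg\,\pre{p_j}(y_j)\big)\Big).
\]

\begin{corollary}
If $\Inv\wedge\Delta(\Gamma)$ is unsatisfiable, then $\net_\sys$ is
deadlock-free for every $\M$.
\end{corollary}
\begin{proof}
Every reachable marking satisfies $\Trap(\net_\sys)$, and hence $\Inv$.
In a deadlock, every transition has an unmarked input, so
$\Delta(\Gamma)$ holds. A reachable deadlock would satisfy both. \qed
\end{proof}

\section{Conclusions}

The parametric trap invariant is positive and first order for two
reasons: a round of pruning is positively definable, and symmetry bounds
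the number of rounds. The argument uses nothing about the guards except
that they mention no predicates and are invariant under permutations of
the indices that preserve the ranges. It therefore also works for guards
outside \mil, such as ``$\M(k)$ is even'', which then reappear in the
invariant.

Our aim was a simple proof, and we make no claim about running times.
The sentence $\sigma^K(\Init(\sys))$ is large when written out, although
it can be stored as $K\cdot|\St|$ shared definitions, one for each round
and state. The example suggests that far fewer than $K$ rounds may
suffice in practice, and it would be useful to know the best general
bound.

\end{document}
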